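\documentclass[a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
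\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{\Large\bf\boldmath Strong Maximum Principle and Finiteness of Zeros\\
for Time-Fractional Equations of Every Order $0<\al<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Rundell and Yamamoto proved that, at each point of the domain, a solution of a fractional diffusion equation of order $0<\al<1$ with a nonnegative nontrivial initial value vanishes at finitely many times at most. We determine how far this holds in the whole range $0<\al<2$. Outside the support of the initial value it holds in every dimension $d$, for every bounded domain and for measurable coefficients. For $\al>1$, with regular coefficients and boundary, it holds at all points if and only if $d=1$. In the latter setting we also prove a strong maximum principle on a time interval independent of the data. It is valid for sources exactly when $d\le3$, and for initial values exactly when $d=1$.

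\medskip
\noindent{\bf Keywords}\quad Fractional diffusion-wave equation, Caputo derivative, Strong maximum principle, Green function, Saddle point method

\medskip
\noindent{\bf AMS Subject Classifications}\quad 35R11, 35B50, 35B05, 35K08
\end{abstract}

\section{Introduction and main results}

Throughout, $\Om$ is a bounded domain of $\BR^d$, $d\ge1$, and $0<\al<2$. We study the sign of the solution to
\begin{equation}\label{ibvp}
\begin{cases}
\pa_t^\al u+\cA u=F & \text{in }\Om\times(0,\infty),\\
u=a,\quad\text{and }\pa_tu=b\text{ if }\al>1 & \text{in }\Om\times\{0\},\\
u=0 & \text{on }\pa\Om\times(0,\infty).
\end{cases}
\end{equation}
Here $\pa_t^\al$ is the Caputo derivative, and $\cA f=-\operatorname{div}(A(x)\nabla f)+c(x)f$ is defined through its quadratic form on $H_0^1(\Om)$. The matrix $A$ is real, symmetric and measurable, $\kappa^{-1}I\le A\le\kappa I$ for some $\kappa\ge1$, and $0\le c\in L^\infty(\Om)$. For some results we also assume
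\begin{equation}\tag{S}\label{S}
\pa\Om\text{ is of class }C^{1,1}\text{ and }A\text{ is H\"older continuous on }\overline\Om.
\end{equation}
We fix $p\ge2$ with $p>d/2$ and take $a,b\in L^p(\Om)$ and $F\in L^\infty(0,T;L^p(\Om))$ for all $T$. Thus $L^2$ data are allowed when $d\le3$. As in Sakamoto and Yamamoto \cite{SY11}, the solution is
\begin{equation}\label{sol}
u(t)=\cG_1(t)a+\cG_2(t)b+\int_0^t\cG_\al(t-s)F(s)\,\rd s,\qquad\cG_\be(t):=t^{\be-1}E_{\al,\be}(-t^\al\cA),
\end{equation}
where $E_{\al,\be}$ is the Mittag-Leffler function and $b=0$ if $\al\le1$. We shall see that $u(\,\cdot\,,t)$ is continuous in $\Om$ for $t>0$. We write
\[
\cZ_x:=\{t>0;\,u(x,t)=0\},\qquad\de(x):=\operatorname{dist}(x,\pa\Om).
\]

For $\al<1$ the weak maximum principle is due to Luchko \cite{L09}; see also Luchko and Yamamoto \cite{LY17}. Liu, Rundell and Yamamoto \cite[Theorem 1.1]{LRY16} proved that $\cZ_x$ is finite for every $x$ when $a\ge0$, $a\not\equiv0$, $F=0$, $d\le3$, $A\in C^1$, $c$ is continuous and $\pa\Om$ is smooth. They conjectured that $\cZ_x$ is empty. Strict positivity is now known: see Zacher \cite{Z13} for an approach by the weak Harnack inequality, and Tian and Liu \cite{TL26} for a proof by subordination that also covers sources and systems.

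For $1<\al<2$ there is no weak maximum principle and no subordination to the heat equation. For $\cA=-\Delta$ in $\BR^d$, explicit formulas show that the kernel of $\cG_1(t)$ is positive if $d=1$ and changes sign if $d\ge2$ (Schneider and Wyss \cite{SW89}, Fujita \cite{F90}, Kemppainen \cite{K19}). The kernel of $\cG_\al(t)$ is then positive for $d\le3$; see Pskhu \cite{P09}. In bounded domains, Huang and Liu \cite{HL22} found the sign of $u(x,t)$ for large $t$. Since $u$ is analytic in $t$, the finiteness of $\cZ_x$ therefore depends on the sign as $t\to0$. Away from the support of $a$ the solution then vanishes to infinite order, and we know of no earlier result on its sign for general coefficients and domains. Our first theorem settles this with no regularity assumption.

\begin{thm}\label{thm-zero}
Let $d\ge1$, $a\ge0$, $a\not\equiv0$, $b=0$ and $F=0$.

{\rm(a)} If $0<\al\le1$, then $u>0$ in $\Om\times(0,\infty)$.

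{\rm(b)} If $1<\al<2$ and $x\in\Om\setminus\supp a$, then $u(x,t)>0$ for all small $t>0$ and $u(x,t)<0$ for all large $t$. The set $\cZ_x$ is finite and nonempty.
\end{thm}

\begin{rem}
(a) Part (a) is the known subordination argument, included to complete the range. The sign for large $t$ is obtained as in \cite{HL22}. The new assertions are the positivity for small $t$ and the finiteness of $\cZ_x$.

(b) The range of orders cannot be extended to $\al=2$. There, by finite propagation speed, $u$ vanishes near $x$ during a whole time interval.
\end{rem}

Under \eqref{S} the interval of positivity does not depend on the data. This gives a strong maximum principle for orders above one.

\begin{thm}\label{thm-smp}
Assume \eqref{S} and $1<\al<2$. There is $\tau=\tau(\al,\Om,\cA)>0$ with the following property. Let $x\in\Om$, $t>0$ and $a,b,F\ge0$, where $a$, $b$ and $F|_{\Om\times(0,t)}$ are not all zero. Then $u(x,t)>0$ in each of these cases:

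{\rm(a)} $d\ge1$, the data vanish within distance $r$ of $x$, and $t\le\tau r^{2/\al}$;

{\rm(b)} $d=1$ and $t\le\tau\de(x)^{2/\al}$;

{\rm(c)} $d\le3$, $a=0$ and $t\le\tau\de(x)^{2/\al}$.
\end{thm}

\begin{coro}\label{coro}
Assume \eqref{S}, $1<\al<2$, $a\ge0$, $a\not\equiv0$, $b=0$ and $F=0$. Fix $x\in\Om$.

{\rm(a)} If $d=1$, then $\#\cZ_x$ is bounded by a constant independent of $a$. For any $d$ and $r>0$, the same holds among all $a$ that vanish within distance $r$ of $x$.

{\rm(b)} If $a\in C(\overline\Om)$ and $x\notin\pa\{a>0\}$, then $\cZ_x$ is finite.
\end{coro}

The restrictions on the support, on the dimension and on the time scale $\de(x)^{2/\al}$ are needed for every operator satisfying \eqref{S}.

\begin{thm}\label{thm-sharp}
Assume \eqref{S} and $1<\al<2$. Data not mentioned below are zero.

{\rm(a)} If $d\ge2$, then for every $x\in\Om$ there is $0\le a\in C_0^\infty(\Om)$ such that $u(x,t)$ changes sign infinitely often as $t\to0$. In particular, $\cZ_x$ is infinite.

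{\rm(b)} If $d\ge4$, then for every $x\in\Om$ and every small $t>0$ there is a smooth $F\ge0$ with $u(x,t)<0$.

{\rm(c)} There is $C$ such that, for every $x$ close to $\pa\Om$, one has $u(x,t)<0$ at some $t\le C\de(x)^{2/\al}$, with a suitable smooth $a\ge0$ if $d=1$ and a suitable smooth $F\ge0$ if $d=2,3$.
\end{thm}

Hence, for $1<\al<2$ and the operators of \cite{LRY16}, the set $\cZ_x$ is finite for all $x$ and all nontrivial $a\ge0$ if and only if $d=1$. We do not decide for which $\al$ Theorem \ref{thm-smp}(c) extends to $d\ge4$ when $b$ is the only datum, and we do not claim that \eqref{S} is minimal.

The proofs apply the saddle point method to the inverse Laplace transform. For measurable coefficients only logarithmic asymptotics of the resolvent are available, and these alone do not determine the sign of an oscillatory integral. We show that an exponentially weighted heat kernel, viewed as a measure in time, has an explicit and nearly Gaussian convolution factor, up to an exponentially small error. This factor controls the integral. The argument uses the exponential weights of Davies \cite{D89}, complex time in the spirit of Coulhon and Sikora \cite{CS08}, and a splitting of kernels similar to that of Nummelin \cite{N78} for Markov chains.

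Section \ref{sec-pre} gathers heat kernel estimates and constructs the Green functions. Theorem \ref{thm-zero} is proved in Section \ref{sec-zero}, Theorem \ref{thm-smp} and Corollary \ref{coro} in Section \ref{sec-smp}, and Theorem \ref{thm-sharp} in Section \ref{sec-sharp}.

\section{Preliminaries}\label{sec-pre}

We write $(\,\cdot\,,\,\cdot\,)$ for the inner product of $L^2(\Om)$, and $\|\cdot\|$ for its norm and for the operator norm. Put $q:=2/\al$. The substitution $x=x_0+r\xi$, $t=r^q\widetilde t$ preserves the form of \eqref{ibvp} and the constant $\kappa$.

Let $\cL$ be the set of bounded, locally Lipschitz functions $\rho:\Om\to\BR$ with $A\nabla\rho\cdot\nabla\rho\le1$ a.e. The intrinsic distance is
\[
d_A(x,y):=\sup\{\rho(y)-\rho(x);\,\rho\in\cL\}.
\]
It is comparable to the infimum of the lengths of paths in $\Om$ from $x$ to $y$. In particular $d_A(x,y)\ge\kappa^{-1/2}|x-y|$, and $d_A(x,y)\le C|x-y|$ under \eqref{S}. Since $\cL$ is closed under maxima, minima and bounded locally uniform limits, $\min\{d_A(x,\cdot\,),L\}\in\cL$ for every $L>0$.

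Let $H_s(x,y)$ be the kernel of $\e^{-s\cA}$, and $\la_1>0$ the first eigenvalue of $\cA$.

\begin{lem}\label{lem-heat}
{\rm(a)} The kernel $H_s$ is symmetric, continuous and positive for $s>0$, and extends holomorphically to $\rRe s>0$. With $w_s\equiv1$ and constants depending only on $d,\kappa$,
\begin{equation}\label{upper}
H_s(x,y)\le C_0\,w_s(x)w_s(y)\,s^{-d/2}\e^{-c_0d_A(x,y)^2/s}\quad(s>0).
\end{equation}
Moreover, $H_s(x,y)\ge C^{-1}s^{-d/2}\e^{-s\|c\|_\infty}$ if $|x-y|\le\sqrt s\le\de(x)/2$.

{\rm(b)} Under \eqref{S}, with constants depending on $\Om$ and $\cA$, estimate \eqref{upper} also holds for $w_s:=\min\{1,\de/\sqrt s\}$, and for this weight
\begin{equation}\label{lower}
H_s(x,y)\ge C^{-1}w_s(x)w_s(y)\,s^{-d/2}\e^{-C|x-y|^2/s}\quad(0<s\le1).
\end{equation}
\end{lem}

For (a) see Aronson \cite{A68} and Davies \cite[Chapter 3]{D89}. Part (b) for $s\le1$ is due to Cho, Kim and Park \cite{CKP12}; the potential only changes $H_s$ by a factor in $[\e^{-s\|c\|_\infty},1]$. In both cases the semigroup property gives
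\begin{equation}\label{long}
H_s(x,y)\le Cw_1(x)w_1(y)\,\e^{-\la_1s}\quad(s\ge1)
\end{equation}
with $C=C(\Om,\cA)$, which also yields the upper bound in (b) for $s\ge1$. Note that \eqref{upper} is invariant under scaling.

Put $R_\la:=(\cA+\la)^{-1}$. The next estimates are instances of Davies' method.

\begin{lem}\label{lem-davies}
Let $\rho\in\cL$ and $\theta\in\BR$. If $\rRe s>0$ and $\rRe z>|\theta|$, then
\[
\|\e^{-\theta\rho}\e^{-s\cA}\e^{\theta\rho}\|\le\exp\frac{\theta^2}{\rRe(1/s)},\qquad
\|\e^{-\theta\rho}R_{z^2}\e^{\theta\rho}\|\le\frac1{|z|(\rRe z-|\theta|)}.
\]
\end{lem}

\begin{proof}
For $v$ in the domain of $\cA$, let $X^2=\int\e^{-2\theta\rho}(A\nabla v\cdot\nabla\overline v+c|v|^2)$ and $Y=\|\e^{-\theta\rho}v\|$. Then $|(\cA v,\e^{-2\theta\rho}v)-X^2|\le2|\theta|XY$. For $v=\exp(-r\e^{\ri\varphi}\cA)v_0$ with $|\varphi|<\pi/2$, this gives
\[
\frac12\frac{\rd}{\rd r}Y^2\le-X^2\cos\varphi+2|\theta|XY\le\frac{\theta^2}{\cos\varphi}Y^2,
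\]
and the first bound follows. The second follows from
\[
\rRe\big[\overline z\,((\cA+z^2)v,\e^{-2\theta\rho}v)\big]\ge(X^2+|z|^2Y^2)\rRe z-2|\theta||z|XY\ge(\rRe z-|\theta|)|z|^2Y^2.\qedhere
\]
\end{proof}

From now on $1<\al<2$, so that $1<q<2$, and $\be\in\{1,\al,2\}$. For $\la\ge0$ the operator $R_\la^k$ has the positive kernel
\[
R_\la^k(x,y)=\int_0^\infty\frac{s^{k-1}}{(k-1)!}\,\e^{-\la s}H_s(x,y)\,\rd s.
\]
Fix $m:=d+2$ and $\nu:=\max\{2,16/c_0\}$. Since $c_0D^2/(2s)+\nu s/2\ge4D$ and $w_s\le w_1\max\{1,s^{-1/2}\}$, estimate \eqref{upper} gives
\begin{equation}\label{res}
R_\nu^k(x,y)\le Cw_1(x)w_1(y)\,\e^{-4d_A(x,y)}\quad\text{if }k=m,\text{ or if }k\le2m\text{ and }d_A(x,y)\ge1.
\end{equation}
We write $f_x:=R_\nu^m(x,\cdot\,)$. Iterating the resolvent identity gives
\begin{equation}\label{iter}
R_\la=\sum_{k=1}^{2m}(\nu-\la)^{k-1}R_\nu^k+(\nu-\la)^{2m}R_\nu^mR_\la R_\nu^m.
\end{equation}

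\begin{lem}\label{lem-green}
The operator $\cG_\be(t)$ has a kernel, continuous for $x\ne y$ and $t>0$, given by
\begin{equation}\label{green}
G_\be(x,y,t)=\sum_{k=1}^{2m}\omega_k(t)R_\nu^k(x,y)+\int_\BR\e^{tz^q}\Theta(z)\,(R_{z^2}f_y,f_x)\,\rd\eta,\qquad z=1+\ri\eta.
\end{equation}
Here $\Theta(z)=\frac q{2\pi}z^{1+q-q\be}(\nu-z^2)^{2m}$. The functions $\omega_k$ depend only on $\al,\be,\nu$ and are bounded for $t\ge1$, and $\omega_1=0$ if $\be=\al$. Moreover,
\begin{equation}\label{dom}
|G_\be(x,y,t)|\le t^{\be-1-\al d/2}\,\Phi\big(t^{-\al/2}(x-y)\big),
\end{equation}
where $\Phi\in L^1(\BR^d)\cap L^{p'}(\BR^d)$ depends only on $\al,d,\kappa$, is bounded away from the origin and decays exponentially.
\end{lem}

\begin{proof}
The Laplace transform of $t^{\be-1}E_{\al,\be}(-\la t^\al)$ is $\zeta^{\al-\be}/(\zeta^\al+\la)$. We invert it along the curve $\zeta=(1+\ri\eta)^q$. This curve has the cut and the poles on its left, and tends to infinity in the directions $\pm\pi/\al$ of the left half-plane. Thus
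\[
\cG_\be(t)=\frac q{2\pi}\int_\BR\e^{tz^q}z^{1+q-q\be}R_{z^2}\,\rd\eta.
\]
Inserting \eqref{iter} gives \eqref{green}. By Hankel's formula, $\omega_k$ is a linear combination of the functions $t^{\be-1-j\al}/\Ga(\be-j\al)$ with $1\le j\le k$.

By scaling, it suffices to prove \eqref{dom} for $t=1$. We use \eqref{upper} with $w_s\equiv1$. The kernels $R_\nu^k$ are then dominated by Bessel potential kernels of order $2k$, which lie in $L^{p'}$ because $p>d/2$. The integral in \eqref{green} is at most $C\e^{-d_A(x,y)/2}$ in modulus, by \eqref{res} and Lemma \ref{lem-davies} with $\theta=1/2$ and $\rho=\min\{d_A(x,\cdot\,),d_A(x,y)\}$.
\end{proof}

By \eqref{dom}, the map $x\mapsto G_\be(x,\cdot\,,t)$ is continuous into $L^{p'}(\Om)$, with norm at most $Ct^{\be-1-\al d/(2p)}$. So \eqref{sol}, written with these kernels, converges absolutely at every point and is continuous in $x$. The next lemma is the large time expansion used in \cite{LRY16,HL22}.

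\begin{lem}\label{lem-large}
Let $a\ge0$, $a\not\equiv0$, $b=0$, $F=0$, $x\in\Om$ and $t_0>0$. Then $u(x,\cdot\,)$ is holomorphic in $\Sigma=\{|t|>t_0,\ |\arg t|<(q-1)\pi/4\}$, and there
\begin{equation}\label{large}
\left|t^\al u(x,t)-\frac{R_0a(x)}{\Ga(1-\al)}\right|\le C|t|^{-\al}\left(\sum_{k=2}^{2m}R_0^ka(x)+\|R_0^ma\|\right)<\infty
\end{equation}
with $C$ independent of $a$. In particular, $u(x,t)<0$ for large $t$, and $\cZ_x\cap[2t_0,\infty)$ is finite.
\end{lem}

\begin{proof}
The asymptotic expansion of $E_{\al,1}$ in \cite[Theorem 1.4]{P99} gives
\[
\cG_1(t)=\sum_{k=1}^{2m}\frac{(-1)^{k-1}t^{-k\al}}{\Ga(1-k\al)}R_0^k+R_0^mV(t)R_0^m,
\]
where $V$ is holomorphic in $\Sigma$ and $\|V(t)\|\le C|t|^{-2\al}$. By \eqref{upper} and \eqref{long}, the kernel of $R_0^m$ and the functions $R_0^ka$ are bounded and continuous. This proves \eqref{large}. Finally, $R_0a(x)>0$ and $\Ga(1-\al)<0$.
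\end{proof}

\section{Proof of Theorem \ref{thm-zero}}\label{sec-zero}

The main step is the following criterion. It deduces positivity at one time from a lower bound for the resolvent at one real point.

\begin{prop}\label{prop}
Let $w_s$ be either weight for which \eqref{upper} holds. There are $\ve_0\in(0,1)$ and $N_0$, depending only on $\al,d,\kappa,C_0,c_0$, with the following property. Let $x\in\Om$ and $L,\mu>0$ with $\mu L\ge N_0$, and let $\sigma\ne0$ be a finite positive measure on $\{y\in\Om;\,d_A(x,y)\ge L\}$. If
\begin{equation}\label{hyp}
\mu^{2-d}\int R_{\mu^2}(x,y)\,\sigma(\rd y)\ge\e^{-(1+\ve_0)\mu L}\,w_{\mu^{-2}}(x)\int w_{\mu^{-2}}\,\rd\sigma,
\end{equation}
then $\int G_\be(x,y,t)\,\sigma(\rd y)>0$ at $t=L\mu^{1-q}/q$.
\end{prop}

We prepare two lemmas. For a kernel $Q$, let $\|Q\|_*$ be the norm on $L^2(\Om)$ of the integral operator with kernel $|Q|$. This norm is monotone in $|Q|$. Given $\rho\in\cL$, we put
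\[
\ell=\ell(x,y):=\rho(y)-\rho(x),\qquad P_s(x,y):=\e^{\ell-s}H_s(x,y).
\]
The kernels $P_s$ form a semigroup, and Lemma \ref{lem-davies} gives
\begin{equation}\label{tilt}
\|\e^{\theta(\ell-2s)}P_s\|_*\le\e^{\theta^2s}\quad(\theta\in\BR,\ s>0).
\end{equation}

\begin{lem}\label{lem-step}
Let $0<\ve<1$. There are $M\ge1$, an interval $J\subset[M,(1+\ve)M]$ and an even, compactly supported probability density $\ga$ with $\Var\ga\ge(1-\ve)M/2$, all depending only on $\ve,d,\kappa$, such that for every $\rho\in\cL$
\begin{equation}\label{split}
|J|^{-1}\one_J(s)P_s(x,y)=X(x,y)\,\ga(s-\ell/2)+Y_s(x,y)\quad(s\in\BR),
\end{equation}
where $X\ge0$, $Y_s\ge0$ and $\|\int Y_s\,\rd s\|_*\le\ve$.
\end{lem}

\begin{proof}
Fix $K\ge1$, let $M$ be large depending on $K$, and take $J=[M,M+M^{3/4}]$. The constants $C$ and $C_1$ below depend only on $d,\kappa$. For $s\in J$ put
\[
D_s:=\{(x,y);\ |s-\ell/2|\le K\sqrt M,\ |x-y|\le C_1M\}.
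\]

{\it Step} 1. By \eqref{tilt} with $\theta=\pm K\sqrt M/s$, the restriction of $P_s$ to $\{\pm(\ell-2s)>2K\sqrt M\}$ has norm at most $\e^{-K^2M/s}$. Off these two sets we have $P_s\le\e^{2M}H_s$. For $C_1$ large, \eqref{upper} and Schur's test therefore give
\begin{equation}\label{outside}
\|P_s\one_{D_s^c}\|_*\le2\e^{-K^2/2}+C\e^{-M}\quad(s\in J).
\end{equation}

{\it Step} 2. Fix $s_0\in J$. For complex $s$ with $|s-s_0|\le M/2$, define
\[
T_s(x,y):=H_s(x,y)\exp\big((s_0\ell-s_0^2)/s\big)\,\one_{\{|x-y|\le C_1M\}}.
\]
If $s$ is real, then $H_s\ge0$, and Lemma \ref{lem-davies} with $\theta=s_0/s$ gives $\|T_s\|_*\le1$.

For complex $s$ put $\theta=s_0\rRe(1/s)\in(0,2]$ and write $\e^{-s\cA}=\e^{-\cA}\e^{-(s-2)\cA}\e^{-\cA}$. By \eqref{upper}, $\|\e^{\theta|\rho-\rho(x)|}H_1(x,\cdot\,)\|\le C$ for all $x$. Also $\rRe\frac1{s-2}\ge\rRe\frac1s$, because $|\arg(s-2)|\le\pi/4$. Hence Lemma \ref{lem-davies} gives
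\[
\e^{\theta\ell}|H_s(x,y)|\le C\exp\frac{\theta^2}{\rRe(1/s)}=C\e^{\theta s_0}.
\]
Thus $|T_s|\le C$ pointwise, and $\|T_s\|_*\le CM^d$ by Schur's test.

Let $\|v_1\|=\|v_2\|=1$ and $|\chi(x,y)|\le1$. The function $s\mapsto\iint\chi\,T_s\,v_1(x)v_2(y)\,\rd x\rd y$ is holomorphic. It is bounded by $CM^d$ in the disc and by $1$ on its real diameter. In either half-disc, the harmonic measure of the arc is at most $C/\log M$ at points with $|s-s_0|\le M/\log M$. By the two-constants theorem, the function is bounded by $C$ at these points. Cauchy's estimate bounds its derivative at $s_0$ by $C\log M/M$. Taking the supremum over $\chi,v_1,v_2$, we get the same bound for $\|\pa_sT_s|_{s=s_0}\|_*$. Computing this derivative and renaming $s_0$, we find
\begin{equation}\label{deriv}
\left\|\left(\pa_sP_s+\frac{2s-\ell}sP_s\right)\one_{D_s}\right\|_*\le\frac{C\log M}M\quad(s\in J).
\end{equation}
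Now put $Q_s:=\e^{(s-\ell/2)^2/M}P_s$, so that $\pa_sQ_s=\e^{(s-\ell/2)^2/M}\big(\pa_sP_s+\frac{2s-\ell}MP_s\big)$. On $D_s$ we have $|2s-\ell|\,|M^{-1}-s^{-1}|\le2KM^{-3/4}$. Hence \eqref{deriv} and $\|P_s\|_*\le1$ imply
\begin{equation}\label{flat}
\|\one_{D_s}\pa_sQ_s\|_*\le CK\e^{K^2}M^{-3/4}\quad(s\in J).
\end{equation}

{\it Step} 3. Let $\ga(\xi)=Z^{-1}\e^{-\xi^2/M}\one_{\{|\xi|\le K\sqrt M\}}$, where $Z\le\sqrt{\pi M}$ normalizes the mass. Put $I_{x,y}=\{s;\,|s-\ell/2|\le K\sqrt M\}$. Call $(x,y)$ regular if $I_{x,y}\subset J$ and $|x-y|\le C_1M$. Define
\[
X(x,y):=Z|J|^{-1}\min_{s\in I_{x,y}}Q_s(x,y)
\]
for regular pairs, and $X:=0$ otherwise. Then \eqref{split} defines $Y_s\ge0$.

For a regular pair, the integral of $Y_s$ over $I_{x,y}$ is at most $Z|J|^{-1}\int_{I_{x,y}}|\pa_sQ_s|\,\rd s$. If a pair in $D_s$ is not regular, then $s$ lies in the set $J'$ of points of $J$ within $2K\sqrt M$ of an endpoint. Therefore
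\[
\int Y_s\,\rd s\le\frac1{|J|}\left(\int_JP_s\one_{D_s^c}\,\rd s+\int_{J'}P_s\,\rd s+Z\int_J\one_{D_s}|\pa_sQ_s|\,\rd s\right).
\]
By \eqref{outside} and \eqref{flat}, the norm of the right side is at most $2\e^{-K^2/2}+CK\e^{K^2}M^{-1/4}$. The ratio $2\Var\ga/M$ depends only on $K$ and tends to $1$ as $K\to\infty$. It remains to choose first $K$ and then $M$ large.
\end{proof}

Next let $N$ be large, and suppose that
\begin{equation}\label{norm}
\rho\in\cL,\quad0\le\rho\le N,\quad f,g\ge0,\quad\|\e^{2\rho}f\|\le1,\quad\|\e^{2(N-\rho)}g\|\le1.
\end{equation}
We introduce the positive measure
\[
\Pi(\rd s):=\e^{N-s}(\e^{-s\cA}g,f)\,\one_{\{s>0\}}\,\rd s.
\]
By Lemma \ref{lem-davies} with parameter $1+\theta$, its density is at most $\exp(\theta(2s-N)+\theta^2s)$ for $|\theta|\le1$. The choices $\theta=\pm\zeta$ and $\theta=-1/2$ give
\begin{equation}\label{tail}
\Pi\{|s-N/2|>\zeta N\}\le2\zeta^{-1}\e^{-\zeta^2N}\quad(0<\zeta\le\tfrac12),\qquad\int_N^\infty\e^{s/8}\,\Pi(\rd s)\le2\e^{-N/8}.
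\end{equation}
The resolvent bound in Lemma \ref{lem-davies} with $\theta=1-1/N$, together with $0\le\rho\le N$, gives
\begin{equation}\label{line}
\|\e^{-\rho}R_{z^2}\e^\rho\|\le\e N,\qquad\e^N|(R_{z^2}g,f)|\le\e N\qquad(\rRe z=1).
\end{equation}

\begin{lem}\label{lem-factor}
Let $0<\ve<1/8$, and take $\ga$ from Lemma $\ref{lem-step}$. There are $c_1,N_1>0$, depending only on $\ve,d,\kappa$, such that for $N\ge N_1$ one has $\Pi=\ga^{*n}*\Pi'+\Pi''$ with nonnegative measures $\Pi',\Pi''$ and
\[
\Pi''(\BR)\le\e^{-c_1N},\qquad n\le N,\qquad4n\Var\ga\ge(1-8\ve)N.
\]
\end{lem}

\begin{proof}
Put $n_1=\lfloor(\frac12-\ve)N/((1+\ve)M)\rfloor$ and $n=\lceil(1-3\ve)n_1\rceil$. The two conditions on $n$ hold for large $N$. Let $\Psi$ be the distribution function of a sum of $n_1$ independent variables uniform on $J$. Then $\Psi(s)=1$ for $s\ge(\frac12-\ve)N$. By \eqref{tail}, the measure $(1-\Psi)\Pi$ has mass at most $2\ve^{-1}\e^{-\ve^2N}$.

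By the semigroup property, $\Psi\Pi$ is the image under the map $s+s_1+\dots+s_{n_1}$ of the measure with density
\[
(\e^\rho f)(x_0)\prod_{j=1}^{n_1}\Big[|J|^{-1}\one_J(s_j)P_{s_j}(x_{j-1},x_j)\Big]\,\big(P_s(\e^{N-\rho}g)\big)(x_{n_1})
\]
in the variables $x_0,\dots,x_{n_1}\in\Om$ and $s,s_1,\dots,s_{n_1}>0$. Insert \eqref{split} and expand the product into $2^{n_1}$ nonnegative terms.

If a term has at least $n$ factors of the first kind, substitute $s_j=\ell(x_{j-1},x_j)/2+\xi_j$ in $n$ of them. The factors $\ga(\xi_j)$ separate from all other variables, so the image of this term is $\ga^{*n}$ convolved with a nonnegative measure. These terms form $\ga^{*n}*\Pi'$.

Each remaining term has more than $3\ve n_1$ factors $Y$. Give each such factor the weight $2$. The kernel $X+2\int Y_s\,\rd s=|J|^{-1}\int_JP_s\,\rd s+\int Y_s\,\rd s$ has norm at most $1+\ve$, and $\int_0^\infty P_s\,\rd s$ has norm at most $\e N$ by \eqref{line}. So the remaining terms have total mass at most $2^{-3\ve n_1}(1+\ve)^{n_1}\e N\le\e N\e^{-\ve n_1}$. Together with $(1-\Psi)\Pi$ they form $\Pi''$.
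\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop}$]
By scaling we may assume $\mu=1$. Then $L=N\ge N_0$ and $t=N/q$. We choose $\ve_0$ at the end, and $N_0$ after it.

\smallskip
{\it Step} 1. Take $\rho=\min\{d_A(x,\cdot\,),N\}$. By \eqref{res} and Minkowski's inequality, the functions
\[
f=\frac{f_x}{C_2w_1(x)},\qquad g=\frac{\int f_y\,\sigma(\rd y)}{C_2\int w_1\,\rd\sigma}
\]
satisfy \eqref{norm} for a suitable constant $C_2$. Put $W=C_2^2w_1(x)\int w_1\,\rd\sigma$. From \eqref{res}, \eqref{iter} and \eqref{green} we get
\begin{align*}
W^{-1}\int R_1(x,y)\,\sigma(\rd y)&=(\nu-1)^{2m}\e^{-N}\Pi(\BR)+O(\e^{-4N}),\\
W^{-1}\int G_\be(x,y,N/q)\,\sigma(\rd y)&=\e^{N/q-N}\cI+O(\e^{-4N}),
\end{align*}
where
\[
\cI:=\int_\BR\e^{N(z^q-1)/q}\,\Theta(z)\,\e^N(R_{z^2}g,f)\,\rd\eta,\qquad z=1+\ri\eta.
\]
For large $N$, hypothesis \eqref{hyp} and \eqref{line} give
\begin{equation}\label{mass}
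\e^{-2\ve_0N}\le\Pi(\BR)\le\e N.
\end{equation}
It suffices to prove $\cI\ge\e^{-N}$. All integrals below over symmetric ranges of $\eta$ are real. For $|\eta|<1$ we shall use
\[
\e^N(R_{z^2}g,f)=\int\e^{-(z^2-1)s}\,\Pi(\rd s).
\]

\smallskip
{\it Step} 2. Put $h=(q-1)/8$ and apply Lemma \ref{lem-factor} with $\ve=h/4$. For $z$ near $1$ and $|s-N/2|\le hN$, define
\[
\psi_s(z):=\frac{z^q-1}q-\frac sN(z^2-1)+\frac nN\log\int\e^{-(z^2-1)\xi}\ga(\xi)\,\rd\xi.
\]
Then $\psi_s(1)=0$, $\psi_s'(1)=1-2s/N$ and
\[
\psi_s''(1)=q-1-\frac{2s}N+\frac{4n}N\Var\ga\ge4h.
\]
Here the variance of the convolution factor offsets the term $-2s/N$. Since $n/N\le1$, there is $r\in(0,1/4]$, independent of $s$ and $N$, with the following properties. On the square $|\rRe z-1|,|\rIm z|\le r$ we have $\rRe\psi_s''\ge2h$ and $|\psi_s''|+|\psi_s'''|\le C$. Moreover $\Theta>0$ on $[1-r,1+r]$.

Put $\zeta_1=hr/2$, and let $\Pi_1$ be the restriction of $\Pi'$ to $\{|s-N/2|\le\zeta_1N\}$. As $\ga^{*n}$ is even, the $\Pi'$-measure of any half-line is at most twice its $\Pi$-measure. So \eqref{tail} gives
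\begin{equation}\label{tail2}
\Pi'\{|s-N/2|>\zeta N\}\le4\zeta^{-1}\e^{-\zeta^2N}\quad(0<\zeta\le\tfrac12).
\end{equation}
Hence $\Pi_2:=\Pi-\ga^{*n}*\Pi_1$ satisfies $0\le\Pi_2\le\Pi$ and $\Pi_2(\BR)\le\e^{-c_2N}$ with a constant $c_2>0$. Fix $\eta_0\in(0,r]$ with $\eta_0^2\le c_2/2$.

\smallskip
{\it Step} 3. For $\eta>0$ we have $\frac{\rd}{\rd\eta}\rRe z^q=-q\rIm z^{q-1}<0$, and $\rRe z^q\sim\eta^q\cos(q\pi/2)$ as $\eta\to\infty$. By \eqref{line}, the range $|\eta|>\eta_0$ therefore contributes an exponentially small amount to $\cI$. In the range $|\eta|\le\eta_0$, the contribution of $\Pi_2$ is at most
\[
C\int\e^{\eta_0^2s}\,\Pi_2(\rd s)\le C\big(\e^{-c_2N/2}+2\e^{-N/8}\big)
\]
in modulus, by splitting at $s=N$ and using \eqref{tail}. What remains is
\[
\int I(s)\,\Pi_1(\rd s),\qquad I(s):=\int_{-\eta_0}^{\eta_0}\e^{N\psi_s(1+\ri\eta)}\Theta(1+\ri\eta)\,\rd\eta.
\]

Let $|s-N/2|\le\zeta_1N$. On the real segment of the square, $\psi_s$ is real and $\psi_s''\ge2h$. It has a critical point $z_s$ there with $|z_s-1|\le r/2$. Moreover $\psi_s\le0$ between $1$ and $z_s$, and
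\[
\psi_s(z_s)\ge-\frac{(1-2s/N)^2}{4h}.
\]
Throughout the square we have $\rRe\psi_s(\xi+\ri\eta)\le\psi_s(\xi)-h\eta^2$.

Move the segment of integration to $\rRe z=z_s$. The two horizontal sides contribute $O(\e^{-h\eta_0^2N})$. On the new segment, substitute $\eta=v/\sqrt N$ and use the majorant $C\e^{-hv^2}$. The integral over this segment is
\[
\e^{N\psi_s(z_s)}\,\Theta(z_s)\sqrt{\frac{2\pi}{N\psi_s''(z_s)}}\,(1+o(1))
\]
as $N\to\infty$, uniformly in $s$. Since $\Pi_1(\BR)\le\e N$, we obtain
\begin{equation}\label{main}
\cI\ge\frac1{C\sqrt N}\int\exp\left(-\frac{(N-2s)^2}{4hN}\right)\Pi_1(\rd s)-\e^{-c_3N}
\end{equation}
for large $N$, with $c_3\in(0,1]$. None of the constants chosen so far depends on $\ve_0$.

\smallskip
{\it Step} 4. Choose $\zeta_2\in(0,\zeta_1]$ with $\zeta_2^2/h\le c_3/4$, and then $\ve_0>0$ with $2\ve_0<\min\{c_1,\zeta_2^2,c_3/4\}$. By \eqref{mass}, Lemma \ref{lem-factor} and \eqref{tail2},
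\[
\Pi_1\{|s-N/2|\le\zeta_2N\}\ge\e^{-2\ve_0N}-\e^{-c_1N}-4\zeta_2^{-1}\e^{-\zeta_2^2N}\ge\e^{-c_3N/4}
\]
for large $N$. Now \eqref{main} gives $\cI\ge C^{-1}N^{-1/2}\e^{-c_3N/2}-\e^{-c_3N}\ge\e^{-N}$ once $N_0$ is large.
\end{proof}

To verify \eqref{hyp} we need the lower bound in Varadhan's formula. For a fixed operator with measurable coefficients, such results are due to Norris \cite{N97} and to Hino and Ram\'irez \cite{HR03}. We prove a version for sequences of operators by the usual logarithmic transformation.

\begin{lem}\label{lem-varadhan}
Let $\cA_j$ be operators as above on bounded domains $\Om_j$, with the same $\kappa$ and uniformly bounded potentials $c_j$. Let $U$ be a domain each of whose compact subsets lies in $\Om_j$ for large $j$, and suppose $A_j\to A_\infty$ locally uniformly in $U$. If $\mu_j\to\infty$, then the resolvent kernels $R^{(j)}$ satisfy
\[
\liminf_{j\to\infty}\mu_j^{-1}\log R^{(j)}_{\mu_j^2}(x,y)\ge-d_{A_\infty}(x,y)\quad(x,y\in U,\ x\ne y),
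\]
where $d_{A_\infty}$ is the intrinsic distance in $U$.
\end{lem}

\begin{proof}
The function $v_j=\mu_j^{2-d}R^{(j)}_{\mu_j^2}(x,\cdot\,)$ is a positive weak solution of $(\cA_j+\mu_j^2)v_j=0$ away from $x$. By Lemma \ref{lem-heat}(a), $C^{-1}\le v_j\le C$ on $\pa B(x,1/\mu_j)$. Put $\phi_j=-\mu_j^{-1}\log v_j$ outside this ball and $\phi_j=0$ inside it. Harnack's inequality \cite[Theorem 8.20]{GT01}, along chains of balls of radius comparable to $1/\mu_j$, gives
\[
|\phi_j(y)-\phi_j(y')|\le C\big(|y-y'|+\mu_j^{-1}\big)
\]
on each compact subset of $U$. So every subsequence has a further subsequence converging locally uniformly to a locally Lipschitz function $\phi$ with $\phi(x)=0$.

For $\chi\in C_0^\infty(U\setminus\{x\})$, test the equation with $\chi^2/v_j$. This yields
\[
\int\chi^2A_j\nabla\phi_j\cdot\nabla\phi_j=\int(1+\mu_j^{-2}c_j)\chi^2-\frac2{\mu_j}\int\chi\,A_j\nabla\phi_j\cdot\nabla\chi.
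\]
Thus $\chi\nabla\phi_j$ is bounded in $L^2$, and weak lower semicontinuity gives $\int\chi^2A_\infty\nabla\phi\cdot\nabla\phi\le\int\chi^2$. Hence $A_\infty\nabla\phi\cdot\nabla\phi\le1$ a.e. Truncating $\phi$, we conclude that $\phi(y)\le d_{A_\infty}(x,y)$.
\end{proof}

\begin{proof}[Completion of Proof of Theorem $\ref{thm-zero}$]
(a) For $\al=1$ this is the positivity of $H_s$. For $\al<1$ one has $E_{\al,1}(-\la)=\int_0^\infty\e^{-\la s}M_\al(s)\,\rd s$, where the Wright function $M_\al$ is a bounded probability density (see, e.g., \cite{TL26}). Hence
\[
u(x,t)=\int_0^\infty M_\al(s)\,(\e^{-st^\al\cA}a)(x)\,\rd s>0.
\]
The integral converges and is continuous in $x$, because $\|\e^{-s\cA}a\|_\infty\le Cs^{-d/(2p)}$.

(b) Let $L$ be the essential infimum of $d_A(x,\cdot\,)$ on $\{a>0\}$. Then $0<L<\infty$, and the set of $y$ with $a(y)>0$ and $0<d_A(x,y)<(1+\ve_0)L$ has positive measure. For these $y$, Lemma \ref{lem-varadhan} with $\cA_j=\cA$ shows that
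\[
\mu^{2-d}\e^{(1+\ve_0)\mu L}R_{\mu^2}(x,y)\to\infty\quad(\mu\to\infty).
\]
By Fatou's lemma, \eqref{hyp} holds for all large $\mu$, with $w_s\equiv1$ and $\sigma=a\,\rd y$. As $\mu$ runs through all large values, $L\mu^{1-q}/q$ runs through all small positive ones. Proposition \ref{prop} therefore gives $u(x,t)>0$ for all small $t$. The other assertions follow from Lemma \ref{lem-large} and continuity in $t$.
\end{proof}

\section{Proof of Theorem \ref{thm-smp} and Corollary \ref{coro}}\label{sec-smp}

In the rest of the paper we assume \eqref{S} and take $w_s=\min\{1,\de/\sqrt s\}$. We first prove positivity away from the diagonal, uniformly up to the boundary.

\begin{lem}\label{lem-far}
There is $\tau_0>0$ such that $G_\be(x,y,t)>0$ for all $x,y\in\Om$ and $0<t\le\tau_0|x-y|^q$.
\end{lem}

\begin{proof}
Write $w=w_{\mu^{-2}}$. We claim that
\begin{equation}\label{unif}
\mu^{2-d}R_{\mu^2}(x,y)\ge\e^{-(1+\ve_0)\mu d_A(x,y)}w(x)w(y)
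\end{equation}
whenever $\mu|x-y|$ is large enough. Granting this, put $L=d_A(x,y)$ and define $\mu$ by $t=L\mu^{1-q}/q$. Then $(\mu L)^{q-1}=L^q/(qt)$ is large if $\tau_0$ is small, and $L$ is comparable to $|x-y|$. The lemma follows from Proposition \ref{prop} with $\sigma$ the unit mass at $y$.

To prove \eqref{unif}, we first move the points into the interior. Let $\mu$ be large. Using \eqref{lower} for $s_0\le s\le2s_0$, where $s_0=\mu^{-2}(1+\mu|x-y|)$, we get
\[
R_{2\mu^2}(x,y)\ge C^{-1}\mu^{d-2}w(x)w(y)\,\e^{-C\mu|x-y|}.
\]
The resolvent identity gives $R_{\mu^2}\ge\mu^4R_{2\mu^2}R_{\mu^2}R_{2\mu^2}$ for the kernels. Suppose that $\de(x')$, $\de(y')$ and $|x'-y'|$ are at least $10/\mu$. Restrict the two integrations to $B(x',1/\mu)$ and $B(y',1/\mu)$, and apply Harnack's inequality to the middle kernel. We obtain
\begin{equation}\label{move}
R_{\mu^2}(x,y)\ge C^{-1}w(x)w(y)\,\e^{-C\mu(|x-x'|+|y-y'|)}R_{\mu^2}(x',y').
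\end{equation}

Suppose that \eqref{unif} fails for $x_j,y_j,\mu_j$, where $r_j=|x_j-y_j|$ and $N_j=\mu_jr_j\to\infty$. Pass to the variable $\xi=(y-x_j)/r_j$. Along a subsequence, $x_j$ and $r_j$ converge, $(y_j-x_j)/r_j\to\xi_\infty$ and $d_A(x_j,y_j)/r_j\to D\in(0,\infty)$. Along a further subsequence, the rescaled domains and matrices converge as in Lemma \ref{lem-varadhan} to $U$ and $A_\infty$, with $0,\xi_\infty\in\overline U$. We have
\begin{equation}\label{dist}
d_{A_\infty}(\xi,\xi')\le D+C(|\xi|+|\xi'-\xi_\infty|)\quad(\xi,\xi'\in U).
\end{equation}
Indeed, if $\lim r_j>0$, then $U$ is a similar copy of $\Om$, and \eqref{dist} follows from $d_A(x,y)\le C|x-y|$. If $r_j\to0$, then $U$ is $\BR^d$ or a half-space and $A_\infty$ is constant, so $d_{A_\infty}(\xi,\xi')=|A_\infty^{-1/2}(\xi-\xi')|$. For each $\theta\in(0,1)$ and large $j$, the function $\theta\min\{|A_\infty^{-1/2}(\,\cdot-x_j)|,\sqrt\kappa\,r_j\}$ lies in $\cL$. Hence $D\ge|A_\infty^{-1/2}\xi_\infty|$, and \eqref{dist} follows again.

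For distinct $\xi,\xi'\in U$, use \eqref{move} with $x'=x_j+r_j\xi$ and $y'=x_j+r_j\xi'$. Then apply Lemma \ref{lem-varadhan} to the rescaled operators with parameters $N_j$. With \eqref{dist} this gives
\[
-(1+\ve_0)D\ge\liminf_{j\to\infty}\frac1{N_j}\log\frac{\mu_j^{2-d}R_{\mu_j^2}(x_j,y_j)}{w(x_j)w(y_j)}\ge-D-C(|\xi|+|\xi'-\xi_\infty|).
\]
Letting $\xi\to0$ and $\xi'\to\xi_\infty$, we reach a contradiction.
\end{proof}

Near the diagonal we compare with the Laplacian. Let $k_{\be,d}(|\xi|)$ be the convolution kernel of $E_{\al,\be}(\Delta)$ on $\BR^d$. The proof of Lemma \ref{lem-green} applies on $\BR^d$ and on half-spaces, so this kernel is integrable and continuous off the origin. Parts (a) and (b) below are classical facts \cite{SW89,F90,P09,K19}; we include the short proof.

\begin{lem}\label{lem-free}
{\rm(a)} The functions $k_{1,1}$ and $k_{\al,d}$ $(d\le3)$ are continuous and positive on $[0,\infty)$.

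{\rm(b)} The functions $k_{1,d}$ $(d\ge2)$ and $k_{\al,d}$ $(d\ge4)$ take both signs on $(0,\infty)$.

{\rm(c)} None of $k_{1,1}$, $k_{\al,2}$, $k_{\al,3}$ is nonincreasing on $(0,\infty)$.
\end{lem}

\begin{proof}
(a) Let $S_r$ be the stable density with Laplace transform $\exp(-r\zeta^{\al/2})$. It is positive on $(0,\infty)$. The resolvent kernels $\e^{-zr}/(2z)$ for $d=1$ and $\e^{-zr}/(4\pi r)$ for $d=3$ give
\[
k_{1,1}(r)=\int_0^1\frac{(1-s)^{-\al/2}S_r(s)}{2\Ga(1-\al/2)}\,\rd s,\qquad k_{\al,3}(r)=\frac{S_r(1)}{4\pi r}.
\]
Their limits at $r=0$ are $1/(2\Ga(1-\al/2))>0$ and $-1/(4\pi\Ga(-\al/2))>0$. The kernels $k_{\al,2}$ and $k_{\al,1}$ arise from $k_{\al,3}$ by integrating out variables.

(b) The integral of the kernel is $1/\Ga(\be)>0$, so it is positive somewhere. As $\la\to\infty$,
\[
E_{\al,1}(-\la)\sim\frac1{\Ga(1-\al)\la}<0,\qquad E_{\al,\al}(-\la)\sim-\frac1{\Ga(-\al)\la^2}<0.
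\]
In the stated dimensions, $\int_{\BR^d}E_{\al,\be}(-|\xi|^2)\e^{-\ve|\xi|^2}\,\rd\xi\to-\infty$ as $\ve\to0$. This integral is the pairing of the kernel with a Gaussian, so the kernel is negative somewhere.

(c) Integrating out two variables gives $k_{\be,d}(r)=2\pi\int_r^\infty k_{\be,d+2}(s)\,s\,\rd s$. Now use (b).
\end{proof}

Let $x_j\to x_\infty\in\overline\Om$ and $r_j\to0$, with $\inf\de(x_j)/r_j>0$. Denote by $G_\be^{(j)}$ the Green function in the variables
\[
\xi=A(x_\infty)^{-1/2}(y-x_j)/r_j,\qquad\widetilde t=t/r_j^q.
\]
Then $G_\be^{(j)}(0,\xi,1)$ is a positive multiple of $G_\be(x_j,y,r_j^q)$. If $\de(x_j)/r_j\to\infty$, the rescaled domains converge to $U=\BR^d$. Otherwise we pass to a subsequence along which they converge to a half-space $U$ containing $0$. In that case $\xi^*$ denotes the reflection of $\xi$ in $\pa U$.

\begin{lem}\label{lem-blow}
Let $0\ne\xi_j\to\xi\in U$. Assume that $\xi\ne0$, or that $d=1$, or that $\be=\al$ and $d\le3$. Then $G_\be^{(j)}(0,\xi_j,1)$ tends to $k_{\be,d}(|\xi|)$ if $U=\BR^d$, and to $k_{\be,d}(|\xi|)-k_{\be,d}(|\xi^*|)$ otherwise.
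\end{lem}

\begin{proof}
The rescaled matrices tend to $I$ locally uniformly, and the potentials tend to $0$. For $g\in C_0^\infty(U)$, the functions $\e^{-s\cA_j}g$ are bounded in $L^\infty$ and in the energy norm. Any limit solves the heat equation in $U$ with initial value $g$, and vanishes on $\pa U$ by Lemma \ref{lem-heat}(b). By uniqueness and the interior H\"older estimates \cite{A68}, the heat kernels converge locally uniformly to the Dirichlet heat kernel of $U$.

We pass to the limit in \eqref{green}. By \eqref{upper} and dominated convergence, $R_\nu^k(0,\xi_j)$ converges if $\xi\ne0$ or $k>d/2$. This covers all terms of the sum, since $\omega_1=0$ for $\be=\al$. In the same way $(R_{z^2}f_{\xi_j},f_0)$, which is the kernel of $R_{z^2}R_\nu^{2m}$, converges for real $z>0$. By Lemma \ref{lem-davies} it is bounded by $C/(|z|\rRe z)$, so Vitali's theorem gives convergence for $\rRe z>0$. The integral in \eqref{green} then converges by domination. The limit is the Green function of the Laplacian in $U$, which for a half-space is obtained by odd reflection.
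\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-smp}$]
Case (a) follows from \eqref{sol} and Lemma \ref{lem-far}.

Now let $\be=\al$ and $d\le3$, or $\be=1$ and $d=1$. We show that, for some $\tau>0$,
\begin{equation}\label{near}
G_\be(x,y,t)>0\quad(y\ne x,\ 0<t\le\tau\de(x)^q).
\end{equation}
Otherwise $G_\be(x_j,y_j,r_j^q)\le0$ for sequences with $\de(x_j)/r_j\to\infty$. Lemma \ref{lem-far} forces $|x_j-y_j|\le Cr_j$. Along a subsequence, Lemma \ref{lem-blow} gives $k_{\be,d}(|\xi|)\le0$ for some $\xi\in\BR^d$. This contradicts Lemma \ref{lem-free}(a).

Comparing Laplace transforms shows that
\[
G_2(x,y,t)=\frac1{\Ga(2-\al)}\int_0^t(t-s)^{1-\al}G_\al(x,y,s)\,\rd s\quad(x\ne y).
\]
Hence \eqref{near} also holds for $\be=2$ and $d\le3$. Cases (b) and (c) now follow from \eqref{sol}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro}$]
(a) The constants here may depend on $x$ and $r$, but not on $a$. By Theorem \ref{thm-smp}, there is $t_0>0$ such that $\cZ_x\subset(2t_0,\infty)$ for all admissible $a$.

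By \eqref{upper} and \eqref{long}, we have $\|R_0^m(\,\cdot\,,y)\|\le C\de(y)$, and $R_0^k(x,y)\le C\de(y)$ for $k\le2m$ and $|x-y|\ge r$. If $d=1$, the last bound holds for all $y$, because these kernels are bounded. By \eqref{lower}, $R_0(x,y)\ge C^{-1}\de(y)$. So \eqref{large} shows that $v_a(t):=t^\al u(x,t)/R_0a(x)$ satisfies
\[
|v_a(t)-1/\Ga(1-\al)|\le C|t|^{-\al}\quad(t\in\Sigma).
\]
Thus all the sets $\cZ_x$ lie in one compact interval in $\Sigma$. The functions $v_a$ form a normal family, and no limit of them vanishes identically. By Hurwitz's theorem, their numbers of zeros in that interval are bounded.

(b) If $x\notin\supp a$, use Theorem \ref{thm-zero}. Otherwise $a(x)>0$. Lemma \ref{lem-blow} with $x_j=x$ and the majorant \eqref{dom} give $u(x,t)\to a(x)\int k_{1,d}(|\xi|)\,\rd\xi=a(x)$ as $t\to0$. Lemma \ref{lem-large} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

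The examples come from the sign changes in Lemma \ref{lem-free}, transferred to $\Om$ by Lemma \ref{lem-blow}.

\begin{proof}[Proof of Theorem $\ref{thm-sharp}$]
(a) Write $u[a]$ for the solution with initial value $a$. By Lemma \ref{lem-free}(b), there are nonnegative $\varphi_\pm\in C_0^\infty(\BR^d\setminus\{0\})$ with $\pm\int k_{1,d}(|\xi|)\varphi_\pm(\xi)\,\rd\xi=3$. Put $\varphi_{\pm,r}(y)=\varphi_\pm(A(x)^{-1/2}(y-x)/r)$. By Lemma \ref{lem-blow} and \eqref{dom},
\begin{equation}\label{bump}
\pm u[\varphi_{\pm,r}](x,r^q)\ge2\quad\text{for all small }r>0.
\end{equation}
Estimate \eqref{dom} also gives $|u[g](x,t)|\le C_*\|g\|_\infty$ for all $t$. If $g$ is bounded and vanishes near $x$, it gives $u[g](x,r^q)=O(r^n)$ as $r\to0$, for every $n$.

Set $a_n=r_n^{n+1}\varphi_{\pm,r_n}$, with the sign $(-1)^n$. We choose $r_n\in(0,r_{n-1}/2)$ inductively, starting from $r_0=1$. We take it so small that $\supp a_n\subset B(x,\de(x)/2)$, that \eqref{bump} holds at $r=r_n$, and that
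\[
\|a_n\|_{C^n}\le2^{-n},\qquad C_*\|a_n\|_\infty\le2^{-n}r_{n-1}^n,\qquad\sum_{j<n}|u[a_j](x,r_n^q)|\le\tfrac12r_n^{n+1}.
\]
Then $a=\sum_{n\ge1}a_n$ is nonnegative and lies in $C_0^\infty(\Om)$. At time $r_n^q$, the terms with $j>n$ contribute at most $\sum_{j>n}2^{-j}r_{j-1}^j\le\frac12r_n^{n+1}$. Hence $(-1)^nu[a](x,r_n^q)\ge r_n^{n+1}>0$ for all $n$.

\smallskip
(b) By Lemmas \ref{lem-free}(b) and \ref{lem-blow}, for every small $t$ there is $y\ne x$ with $G_\al(x,y,t)<0$. By continuity, any nontrivial $0\le F\in C_0^\infty(\Om\times(0,t))$ supported close enough to $(y,0)$ gives $u(x,t)<0$.

\smallskip
(c) Let $\be=1$ if $d=1$, and $\be=\al$ if $d=2,3$. By Lemma \ref{lem-free}(c), there are $0<r'<r''$ with $k_{\be,d}(r')<k_{\be,d}(r'')$. Let $x_j\to x_\infty\in\pa\Om$. Choose $r_j$ so that, in the variables of Lemma \ref{lem-blow}, the origin is at distance $(r''-r')/2$ from the boundary. Then $r_j\le2\sqrt\kappa\,\de(x_j)/(r''-r')$.

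In the limiting half-space, let $\xi$ be $r'$ times the inner unit normal. Then $|\xi|=r'$ and $|\xi^*|=r''$. By Lemma \ref{lem-blow}, along a subsequence $G_\be(x_j,y_j,r_j^q)<0$ for suitable $y_j\ne x_j$. The sequence $x_j$ was arbitrary, and the bound on $r_j/\de(x_j)$ does not depend on it. So for every $x$ close to $\pa\Om$ there are $y\ne x$ and $t\le C\de(x)^q$ with $G_\be(x,y,t)<0$. It remains to concentrate $a$ near $y$ if $d=1$, and $F$ near $(y,0)$ if $d=2,3$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A68} D.G. Aronson, Non-negative solutions of linear parabolic equations, {\it Ann. Scuola Norm. Sup. Pisa} {\bf22} (1968), 607--694.

\bibitem{CKP12} S. Cho, P. Kim and H. Park, Two-sided estimates on Dirichlet heat kernels for time-dependent parabolic operators with singular drifts in $C^{1,\al}$-domains, {\it J. Differential Equations} {\bf252} (2012), 1101--1145.

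\bibitem{CS08} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, {\it Proc. London Math. Soc.} {\bf96} (2008), 507--544.

\bibitem{D89} E.B. Davies, {\it Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{F90} Y. Fujita, Integrodifferential equation which interpolates the heat equation and the wave equation, {\it Osaka J. Math.} {\bf27} (1990), 309--321.

\bibitem{GT01} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HR03} M. Hino and J.A. Ram\'irez, Small-time Gaussian behavior of symmetric diffusion semigroups, {\it Ann. Probab.} {\bf31} (2003), 1254--1295.

\bibitem{HL22} X. Huang and Y. Liu, Long-time asymptotic estimate and a related inverse source problem for time-fractional wave equations, arXiv:2209.14762.

\bibitem{K19} J. Kemppainen, Positivity of the fundamental solution for fractional diffusion and wave equations, arXiv:1906.04779.

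\bibitem{LRY16} Y. Liu, W. Rundell and M. Yamamoto, Strong maximum principle for fractional diffusion equations and an application to an inverse source problem, {\it Fract. Calc. Appl. Anal.} {\bf19} (2016), 888--906; arXiv:1507.00845.

\bibitem{L09} Y. Luchko, Maximum principle for the generalized time-fractional diffusion equation, {\it J. Math. Anal. Appl.} {\bf351} (2009), 218--223.

\bibitem{LY17} Y. Luchko and M. Yamamoto, On the maximum principle for a time-fractional diffusion equation, {\it Fract. Calc. Appl. Anal.} {\bf20} (2017), 1131--1145.

\bibitem{N97} J.R. Norris, Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds, {\it Acta Math.} {\bf179} (1997), 79--103.

\bibitem{N78} E. Nummelin, A splitting technique for Harris recurrent Markov chains, {\it Z. Wahrsch. Verw. Gebiete} {\bf43} (1978), 309--318.

\bibitem{P99} I. Podlubny, {\it Fractional Differential Equations}, Academic Press, 1999.

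\bibitem{P09} A.V. Pskhu, The fundamental solution of a diffusion-wave equation of fractional order, {\it Izv. Math.} {\bf73} (2009), 351--392.

\bibitem{SY11} K. Sakamoto and M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, {\it J. Math. Anal. Appl.} {\bf382} (2011), 426--447.

\bibitem{SW89} W.R. Schneider and W. Wyss, Fractional diffusion and wave equations, {\it J. Math. Phys.} {\bf30} (1989), 134--144.

\bibitem{TL26} Y. Tian and Y. Liu, Strict positivity property of inhomogeneous subdiffusion equations and its application to coupled subdiffusion systems, arXiv:2607.22424.

\bibitem{Z13} R. Zacher, A weak Harnack inequality for fractional evolution equations with discontinuous coefficients, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf12} (2013), 903--940.

\end{thebibliography}

\end{document}
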